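\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\rep{{\mathrm{Rep}}}
\def\moduli{{\mathcal{M}}}
\def\coord{{\mathcal{O}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\K{{\mathcal{K}}}
\def\cov{{\mathrm{Cov}}}
\def\Hom{{\mathrm{Hom}}}
\def\Sym{{\mathrm{Sym}}}
\def\tor{{\mathrm{Tor}}}
\def\tr{{\mathrm{tr}}}
\def\mx{{\mathrm{max}}}
\def\mi{{\mathrm{min}}}
\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\mn{{\mathbb{N}}}

\begin{document}

\title{On the equations of moduli spaces of quiver representations}
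\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homogeneous coordinate rings of projective moduli spaces of quiver representations are considered for arbitrary dimension vectors. The degrees of their generators, relations and higher syzygies are bounded in terms of the entries greater than $1$ of the dimension vector. The bounds do not depend on the arrows, on the weight, or on the number of vertices of dimension $1$. In the toric case they give generators of degree $1$ and relations of degree at most $3$. The values $1$ and $3$ are shown to hold for every dimension vector when the weight is not close to a wall.
\end{abstract}

\section{Introduction}\label{sec:intro}

To a quiver $Q$ without oriented cycles, a dimension vector $\alpha$ and a weight $\theta$, King \cite{king} attached the projective moduli space $\moduli(Q,\alpha,\theta)$ of semistable representations. It is the projective spectrum of the algebra $\A(Q,\alpha,\theta)$ spanned by the relative invariants whose weight is a multiple of $\theta$. Finding equations for the moduli space therefore amounts to finding a presentation of this algebra. Determinants spanning it were given by Derksen and Weyman \cite{derksen-weyman}, Domokos and Zubkov \cite{domokos-zubkov}, and Schofield and Van den Bergh \cite{schofield-vandenbergh}. Derksen and Makam \cite{derksen-makam} bounded the degrees of the generators by a polynomial in the data $Q,\alpha,\theta$. Belmans et al.\ \cite{bdfhmt} gave an effective bound for global generation of the powers of the corresponding line bundle. These bounds grow with the quiver.

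In two families much more is known. When $\alpha=(1,\dots,1)$ the moduli space is toric, and Domokos and Jo\'o \cite{domokos-joo} proved that for all $Q$ and $\theta$ the algebra has generators of degree $1$ and relations of degree at most $3$. Their proof rests on the solution by Yamaguchi, Ogawa and Takemura \cite{yot} of a conjecture of Diaconis and Eriksson \cite{diaconis-eriksson}. For weighted points on the projective line, where $\alpha=(2,1,\dots,1)$, Howard, Millson, Snowden and Vakil \cite{hmsv1}, \cite{hmsv2} likewise obtained bounds independent of the number of points and of the weights. The arguments in both cases use the combinatorics of the family at hand.

We show that this uniformity is a property of all quiver moduli spaces. Let $n$ be the sum of those entries of $\alpha$ that are at least $2$. By Theorems~\ref{thm:generators} and \ref{thm:relations}, the generators and relations of $\A(Q,\alpha,\theta)$ have degree bounded by explicit functions of $n$ alone. By Theorem~\ref{thm:syzygies}, the degrees of the $p$th syzygies are bounded in terms of $n$ and $p$. The quiver and the weight are arbitrary, so the moduli space may be singular and of any dimension. For $n=0$ the explicit bounds are $1$ and $3$, and we get a new proof of the results of \cite{domokos-joo} and \cite{yot} on flow polytopes and Birkhoff polytopes. Furthermore, Theorem~\ref{thm:cubic} says that the bounds $1$ and $3$ hold for any $\alpha$, provided that $\theta$ keeps an explicit distance from finitely many hyperplanes. For indivisible $\alpha$ this covers almost all weights.

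The general bounds are exponential in $n^2\log n$, so for small quivers the bound of \cite{derksen-makam} on generators is better. We have not been able to decide whether $n$ can be replaced by the largest entry of $\alpha$; see Section~\ref{sec:dependence}.

All the results come from one vanishing statement, Proposition~\ref{prop:vanishing}. It concerns the Koszul complex of the equations defining a morphism between two representations, and is proved by stratifying according to the ranks of the morphism. The same equations were used by King and Walter \cite{king-walter} to describe the diagonal of a fine moduli space. Estimating weights on local cohomology is the method of Teleman \cite{teleman} and Halpern-Leistner \cite{halpern-leistner}. Related constructions are the resolution of the diagonal of a unimodular toric variety in \cite{bps} and the partial compactifications of group actions in \cite{bdf}.

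Section~\ref{sec:covariants} fixes the notation. The Koszul complex is studied in Section~\ref{sec:koszul}, and in Section~\ref{sec:splitting} it is used to write a covariant as a contraction of two covariants of bounded type. In Section~\ref{sec:generators} we iterate this and apply a trace identity to bound the generators. Relations and syzygies are treated in Section~\ref{sec:equations}, weights far from the walls in Section~\ref{sec:deep}, and lower bounds in Section~\ref{sec:dependence}.

\section{Relative invariants and covariants}\label{sec:covariants}

We work over $\mc$. Throughout, $Q$ is a quiver without oriented cycles, with vertex set $Q_0$ and arrow set $Q_1$. An arrow $a$ goes from $a^-$ to $a^+$. Fix a dimension vector $\alpha$ with positive entries and set $V_v:=\mc^{\alpha(v)}$. The group $G:=\prod_{v\in Q_0}GL(V_v)$ acts by base change on
\[\rep:=\bigoplus_{a\in Q_1}\Hom(V_{a^-},V_{a^+}),\]
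and hence on its coordinate ring $S$. For a finite dimensional rational $G$-module $E$, the space of {\it covariants of type $E$} is
\[\cov(E):=(S\otimes E)^G.\]
It consists of the equivariant polynomial maps $\rep\to E$.

For $\eta,\gamma\in\mz^{Q_0}$ write $\eta\cdot\gamma:=\sum_v\eta(v)\gamma(v)$ and $\chi_\eta:=\bigotimes_v(\det V_v)^{\otimes\eta(v)}$. Fix a weight $\theta\in\mz^{Q_0}$, put $\chi:=\chi_\theta$, and abbreviate $E\otimes\chi^{\otimes k}$ to $E\chi^k$. The {\it homogeneous coordinate ring} of $\moduli(Q,\alpha,\theta)$ is
\[\A=\A(Q,\alpha,\theta):=\bigoplus_{k\ge0}\A_k,\qquad \A_k:=\cov(\chi^k).\]
We have $\A_0=\mc$. We assume $\theta\cdot\alpha=0$, since otherwise $\A=\mc$. A minimal homogeneous generating system gives a surjection $R\to\A$ from a graded polynomial ring. Its kernel is the {\it ideal of relations}. The {\it degrees of the $p$th syzygies} are the degrees occurring in $\tor_p^R(\A,\mc)$.

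For $0\le\gamma\le\alpha$ let $\lambda_\gamma:\mc^\times\to G$ be a one-parameter subgroup such that $\lambda_\gamma(t)$ acts on each $V_v$ by $t$ on a subspace of dimension $\gamma(v)$ and trivially on a complement. It is unique up to conjugacy. Denote by $\mx_\gamma(E)$ and $\mi_\gamma(E)$ the largest and the smallest weight of $\lambda_\gamma$ on $E$. Both equal $\eta\cdot\gamma$ for $E=\chi_\eta$. Set
\[d(\gamma):=\sum_{v\in Q_0}\gamma(v)(\alpha(v)-\gamma(v)).\]

\begin{definition}\label{def:width}
{\rm A $G$-module $E$ is {\it balanced} if the group $\lambda_\alpha(\mc^\times)$ of scalars acts trivially on it. Its {\it width} $w(E)$ is the largest absolute value of a weight of $\lambda_\gamma$ on $E$, taken over all $0\le\gamma\le\alpha$.}
\end{definition}

Note that $\chi$ is balanced, $w(E^*)=w(E)$, and $w(E\otimes E')\le w(E)+w(E')$. The bounds will be expressed by the following numbers, where $U:=\{v\in Q_0\mid\alpha(v)\ge2\}$:
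\[n:=\sum_{v\in U}\alpha(v),\qquad r:=\max_{v\in Q_0}\alpha(v),\qquad J:=\sum_{v\in U}\alpha(v)(\alpha(v)-1),\]
\[\beta:=\begin{cases}J\,n^{2J}&\mbox{if }U\neq\emptyset,\\ 1&\mbox{if }U=\emptyset.\end{cases}\]
All of them are bounded in terms of $n$. Define $\sigma\in\mn_0^{Q_0}$ by $\sigma(v):=\alpha(v)-1$. Then
\begin{equation}\label{eq:sigma}
\sigma\cdot\alpha=J\qquad\mbox{and}\qquad d(\gamma)\le\sigma\cdot\gamma\quad\mbox{for all }0\le\gamma\le\alpha.
\end{equation}

\section{The Koszul complex of morphisms}\label{sec:koszul}

Take second copies $V'_v$, $G'$, $\rep'$, $S'$ of the objects above and put $\Gamma:=G\times G'$. For $G$-modules $E,E'$ we write $E\boxtimes E'$ for their outer tensor product. The group $\Gamma$ acts on
\[H:=\bigoplus_{v\in Q_0}\Hom(V_v,V'_v)\qquad\mbox{and}\qquad Z:=\bigoplus_{a\in Q_1}\Hom(V_{a^-},V'_{a^+}).\]
Its orbits in $H$ are the sets
\[H_\gamma:=\{\varphi\in H\mid\dim\ker\varphi_v=\gamma(v)\mbox{ for all }v\}\qquad(0\le\gamma\le\alpha).\]
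Put $\Delta_v:=\det\varphi_v\in\coord(H)$, and $\Delta^b:=\prod_v\Delta_v^{b(v)}$ for $b\in\mz^{Q_0}$. The function $\Delta^b$ spans the $\Gamma$-module $\chi_b\boxtimes\chi_{-b}$. The coordinate ring $\coord(H_0)$ of the open orbit is obtained from $\coord(H)$ by inverting all the $\Delta_v$.

The equivariant map
\begin{equation}\label{eq:morphism}
H\times\rep\times\rep'\to Z,\qquad(\varphi,X,Y)\mapsto(\varphi_{a^+}X_a-Y_a\varphi_{a^-}\mid a\in Q_1)
\end{equation}
vanishes exactly when $\varphi$ is a morphism from $X$ to $Y$. Let $\K$ be its Koszul complex, indexed cohomologically:
\[\K^{-j}=\coord(H)\otimes S\otimes S'\otimes\Lambda^jZ^*\qquad(j\ge0).\]
For a $\Gamma$-equivariant $\coord(H)$-module $M$ and $G$-modules $E,E'$ consider the complex
\[T(M;E,E'):=\big(\K\otimes_{\coord(H)}M\otimes(E\boxtimes E')\big)^\Gamma.\]
The terms of $\K$ are free and $\Gamma$ is linearly reductive. Hence $T$ is an exact functor of $M$, and it commutes with direct limits.

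Suppose that $M\subseteq\coord(H_0)$. An element $F$ of $T^0(M;E,E')$ is then an equivariant map $H_0\times\rep\times\rep'\to E\otimes E'$. Setting $\pi(F)(X):=F(\mathrm{id},X,X)$ we get a map of complexes
\[\pi:T(M;E,E')\to\cov(E\otimes E'),\]
whose target is placed in degree $0$. It commutes with multiplication by relative invariants from $S$ or from $S'$.

\begin{lemma}\label{lemma:open}
For $M=\coord(H_0)$ the map $\pi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Over $H_0$ the components of \eqref{eq:morphism} can replace the entries of $Y$ as coordinates. So they form a regular sequence, and their zero scheme is isomorphic to $H_0\times\rep$. The group $\Gamma$ is transitive on $H_0$, and the stabilizer of $\mathrm{id}$ is the diagonal copy of $G$. Thus restriction to $\{\mathrm{id}\}\times\rep$ identifies the $\Gamma$-equivariant maps on $H_0\times\rep$ with the $G$-equivariant maps on $\rep$.
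\end{proof}

For a finite dimensional $\Gamma$-module $P$ denote by $\mx_\gamma(P)$ the largest weight of $\lambda_\gamma$ acting through $G$, and by $\mi'_\gamma(P)$ the smallest weight of $\lambda_\gamma$ acting through $G'$. Set
\[h_\gamma(P):=\min\{\mx_\gamma(P),\,-\mi'_\gamma(P)\}.\]
In particular,
\begin{equation}\label{eq:h}
h_\gamma(E\boxtimes E')=\min\{\mx_\gamma(E),\,-\mi_\gamma(E')\},\qquad h_\gamma(\Delta^b\otimes P)=h_\gamma(P)+b\cdot\gamma.
\end{equation}

\begin{proposition}\label{prop:vanishing}
Suppose that $M$ has a finite equivariant resolution whose $i$th term is $\coord(H)\otimes P_i$, with $P_i$ a finite dimensional $\Gamma$-module. Then $H^q(T(M;E,E'))=0$ provided that
\[q>d(\gamma)+h_\gamma\big(P_i\otimes(E\boxtimes E')\big)-i\]
for all $i$ with $P_i\ne0$ and all $\gamma$ such that $H_\gamma$ lies in the support of $M$.
\end{proposition}

\begin{proof}
As $H$ is affine, the cohomology of $\K\otimes M$ is the hypercohomology of the associated complex of sheaves. Filter $H$ by closed invariant subsets, adding one orbit at a time. By the long exact sequences of cohomology with supports, it is enough to prove the vanishing for the local cohomology along each $H_\gamma$. An orbit outside the support of $M$ contributes nothing. For the other orbits we replace $M$ by its resolution and treat the terms separately. So it suffices to show for any finite dimensional $\Gamma$-module $P$ that
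\begin{equation}\label{eq:local}
H^q_{H_\gamma}(\K\otimes P)^\Gamma=0\qquad\mbox{for }q>d(\gamma)+h_\gamma(P).
\end{equation}

Choose $\varphi\in H_\gamma$. Write $V_v=K_v\oplus I_v$ and $V'_v=I_v\oplus C_v$, where $K_v$ is the kernel of $\varphi_v$ and $\varphi_v$ is the identity on $I_v$. The stabilizer $\Gamma_\varphi$ has Levi subgroup $L=\prod_vGL(K_v)\times GL(I_v)\times GL(C_v)$. The Lie algebra of its unipotent radical is $\mathfrak u_1\oplus\mathfrak u_2$, where
\[\mathfrak u_1=\bigoplus_v\Hom(I_v,K_v),\qquad\mathfrak u_2=\bigoplus_v\Hom(C_v,I_v).\]
Both summands have dimension $d(\gamma)$. The normal space to the orbit at $\varphi$ is $N=\bigoplus_v\Hom(K_v,C_v)$. Put $c:=\dim N$.

For this fixed $\varphi$ the map \eqref{eq:morphism} is linear in $(X,Y)$. Its cokernel is
\[D:=\bigoplus_a\Hom(K_{a^-},C_{a^+}).\]
Its kernel $B$ consists of the pairs such that $X$ preserves $K$, $Y$ preserves $I$, and the two induce the same representation on $I$. Thus $B$ is the direct sum over all arrows of the spaces
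\[\Hom(K_{a^-},K_{a^+}),\ \Hom(I_{a^-},K_{a^+}),\ \Hom(I_{a^-},I_{a^+}),\ \Hom(C_{a^-},I_{a^+}),\ \Hom(C_{a^-},C_{a^+}).\]
The fibre of $\K$ at $\varphi$ is the Koszul complex of this linear map. Its cohomology in degree $-j$ is $\Lambda^jD^*\otimes\Sym\,B^*$.

The orbit is smooth, so the only non-zero local cohomology sheaf of $\coord_H$ along it is the $c$th one. This sheaf has an exhaustive equivariant filtration, whose factors are the homogeneous vector bundles with fibres $\det N\otimes\Sym^eN$, $e\ge0$. For a homogeneous vector bundle on $\Gamma/\Gamma_\varphi$ with fibre $F$, the $\Gamma$-invariant part of the $u$th cohomology is the rational cohomology $H^u(\Gamma_\varphi,F)$; see I.4.5 and I.5.12 in \cite{jantzen}. In characteristic zero this equals $H^u(\mathfrak u_1\oplus\mathfrak u_2,F)^L$, a subquotient of $(\Lambda^u(\mathfrak u_1\oplus\mathfrak u_2)^*\otimes F)^L$. Consequently, if the space in \eqref{eq:local} is non-zero, then there is a non-zero $L$-invariant in one of the modules
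\begin{equation}\label{eq:terms}
\Lambda^{u_1}\mathfrak u_1^*\otimes\Lambda^{u_2}\mathfrak u_2^*\otimes\Lambda^jD^*\otimes\Sym\,B^*\otimes\det N\otimes\Sym^eN\otimes P
\end{equation}
with $q=c+u_1+u_2-j$.

Let $\lambda$ be the one-parameter subgroup of $L$ scaling all the $K_v$, and $\mu$ the one scaling all the $C_v$. They are conjugate to $\lambda_\gamma$ in $G$ and in $G'$, respectively. Their weights are as follows:
\[\begin{array}{c|ccccc}
&\mathfrak u_1^*&\mathfrak u_2^*&D^*&B^*&N\\ \hline
\lambda&-1&0&1&\le0&-1\\
\mu&0&1&-1&\ge0&1
\end{array}\]
Hence every weight of $\lambda$ on \eqref{eq:terms} is at most
\[j-c-u_1+\mx_\gamma(P)=u_2-q+\mx_\gamma(P),\]
and every weight of $\mu$ is at least
\[c+u_2-j+\mi'_\gamma(P)=q-u_1+\mi'_\gamma(P).\]
An invariant has weight zero for both. Since $u_1,u_2\le d(\gamma)$, its existence forces $q\le d(\gamma)+\mx_\gamma(P)$ and $q\le d(\gamma)-\mi'_\gamma(P)$. This proves \eqref{eq:local}.
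\end{proof}

\section{Splitting of covariants}\label{sec:splitting}

We approximate $\coord(H_0)$ by functions with poles of bounded order. For $b\in\mn_0^{Q_0}$ and $s\ge0$ put
\[F^b_s:=\sum_{c\in\mn_0^{Q_0},\ |c|\le s}\Delta^{-b-c}\coord(H),\qquad\mbox{where }|c|:=\sum_vc(v).\]

\begin{proposition}\label{prop:approximation}
Suppose that
\begin{equation}\label{eq:condition}
d(\gamma)+\min\{\mx_\gamma(E),\,-\mi_\gamma(E')\}\le b\cdot\gamma\qquad\mbox{for all }0\le\gamma\le\alpha.
\end{equation}
Then the cone of $\pi:T(F^b_s;E,E')\to\cov(E\otimes E')$ has cohomology only in degrees at most $-s-1$. In particular, the map induced by $\pi$ on $H^0$ is surjective for $s=0$ and bijective for $s\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:open} the cone is quasi-isomorphic to $T(\coord(H_0)/F^b_s;E,E')$. The filtration of $\coord(H_0)$ by the $F^b_t$ is the tensor product of the filtrations by pole order at the individual vertices. Hence for $t\ge1$ we have $F^b_t/F^b_{t-1}=\bigoplus_{|c|=t}M_c$, where
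\[M_c:=\Delta^{-b-c}\otimes\coord(H)/(\Delta_v\mid c(v)>0).\]
It is enough to show that $H^q(T(M_c;E,E'))=0$ for $q>-|c|$.

The $\Delta_v$ form a regular sequence, so $M_c$ has a Koszul resolution. In its $i$th term, $P_i$ is a sum of characters spanned by functions $\Delta^{-b-c'}$ with $0\le c'\le c$ and $|c'|=|c|-i$. If $H_\gamma$ lies in the support of $M_c$, then $\gamma(v)\ge1$ whenever $c(v)>0$, so $c'\cdot\gamma\ge|c|-i$. By \eqref{eq:h} and \eqref{eq:condition} we obtain
\[d(\gamma)+h_\gamma\big(P_i\otimes(E\boxtimes E')\big)-i\le-(|c|-i)-i=-|c|,\]
and Proposition~\ref{prop:vanishing} applies.
\end{proof}

\begin{lemma}\label{lemma:terms}
Given $b$, $s$ and $j$, there are finitely many pairs of balanced $G$-modules $E_i,E'_i$ of width at most $b\cdot\alpha+sr$ such that for all balanced $E,E'$ we have
\[T^{-j}(F^b_s;E,E')=\bigoplus_i\cov(E\otimes E_i)\otimes\cov(E'_i\otimes E').\]
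This decomposition is compatible with multiplication by elements of $\A$ in either factor. The complex $T(F^0_0;E,E')$ is $\cov(E)\otimes\cov(E')$ placed in degree $0$, and $\pi$ is the multiplication map on it.
\end{lemma}

\begin{proof}
The scalars of $G$ act trivially on $S$, $S'$ and $E\boxtimes E'$, and with weight $1$ on $H^*$ and $Z^*$. So only the weight zero part $P$ of $\Lambda^jZ^*\otimes F^b_s$ contributes to $T^{-j}$. For $b=0$ and $s=0$ we have $P=\mc$ if $j=0$ and $P=0$ otherwise, which gives the last statement.

In general, put $V:=\bigoplus_vV_v$. Both $H^*$ and $Z^*$ are sums of summands of $V\boxtimes V^*$. Therefore every simple summand of $P$ occurs in a module
\[\big(V^{\otimes(e\cdot\alpha)}\otimes\chi_{-e}\big)\boxtimes\big(V^{\otimes(e\cdot\alpha)}\otimes\chi_{-e}\big)^*,\qquad e=b+c,\quad|c|\le s.\]
The weights of $\lambda_\gamma$ on the first factor lie between $-e\cdot\gamma$ and $e\cdot\alpha-e\cdot\gamma$. So both factors have width at most $e\cdot\alpha\le b\cdot\alpha+sr$, and they are balanced. Decomposing the finite dimensional module $P$ into simple modules $E_i\boxtimes E'_i$ gives the claim.
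\end{proof}

The modules $E_i$ in Lemma~\ref{lemma:terms} involve all vertices of $Q$. The next statement removes the vertices of dimension $1$, and this is the reason why our bounds do not depend on their number. Set
\[V_U:=\bigoplus_{v\in U}V_v,\qquad W:=V_U^{\otimes J}\otimes\chi_{-\sigma},\]
with $W=\mc$ when $U=\emptyset$. The module $W$ is balanced and $w(W)\le J$. When $U\ne\emptyset$ its dimension is $n^J$.

\begin{proposition}\label{prop:splitting}
Let $E$ be balanced, $k\ge w(E)$ and $l\ge0$. Then multiplication followed by the pairing $W\otimes W^*\to\mc$ gives a surjection
\[\cov(E\otimes W\chi^k)\otimes\cov(W^*\chi^l)\to\cov(E\chi^{k+l}).\]
\end{proposition}

\begin{proof}
Write $T(M):=T(M;E\chi^k,\chi^l)$. We have
\begin{equation}\label{eq:nonpositive}
h_\gamma(E\chi^k\boxtimes\chi^l)\le\min\{w(E)+k\,\theta\cdot\gamma,\ -l\,\theta\cdot\gamma\}\le0
\end{equation}
for all $\gamma$. Indeed, the second entry is non-positive when $\theta\cdot\gamma\ge0$, and the first is non-positive when $\theta\cdot\gamma\le-1$. By \eqref{eq:sigma} and Proposition~\ref{prop:approximation}, $\pi$ maps $H^0(T(\Delta^{-\sigma}\coord(H)))$ onto $\cov(E\chi^{k+l})$. If $U=\emptyset$, we are done by Lemma~\ref{lemma:terms}.

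Otherwise put $H_U:=\bigoplus_{v\in U}\Hom(V_v,V'_v)$, and let $\mathfrak m$ be the ideal of $\coord(H)$ generated by $H_U^*$. For $0\le s<J$ the module $M_s:=\Delta^{-\sigma}\otimes\mathfrak m^s/\mathfrak m^{s+1}$ has a Koszul resolution with
\[P_i=\Delta^{-\sigma}\otimes\Sym^sH_U^*\otimes\Lambda^iH_U^*.\]
If $H_\gamma$ lies in its support, then $\gamma$ agrees with $\alpha$ on $U$. Consequently $d(\gamma)=0$. Moreover, $\lambda_\gamma$ acts on $P_i$ with the single weight $s+i-J$ through $G$, and with the opposite weight through $G'$. By \eqref{eq:nonpositive} and Proposition~\ref{prop:vanishing} we get $H^q(T(M_s))=0$ for $q>s-J$, in particular for $q=0$. It follows that $\pi$ is still surjective on $T^0(\Delta^{-\sigma}\mathfrak m^J)$.

The part of $\Delta^{-\sigma}\mathfrak m^J$ on which the scalars of $G$ act trivially is $\Delta^{-\sigma}\Sym^JH_U^*$. The projection $V_U\boxtimes V_U^*\to H_U^*$ presents it as a quotient of $W\boxtimes W^*$. Under this presentation, evaluation at $\varphi=\mathrm{id}$ is the pairing $W\otimes W^*\to\mc$. So the image of $\pi$ on $T^0(\Delta^{-\sigma}\mathfrak m^J)$ is the image of the map in the statement.
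\end{proof}

\section{Generators}\label{sec:generators}

We use the following consequence of the Cayley--Hamilton and Nagata--Higman theorems. It is due to Procesi \cite{procesi} and Razmyslov \cite{razmyslov}, the bound $D^2$ being Razmyslov's.

\begin{proposition}\label{prop:razmyslov}
Let $f_1,\dots,f_t$ be $D\times D$ matrices over a commutative $\mc$-algebra, where $t=D^2$. Then $f_1\cdots f_t$ is a $\mc$-linear combination of products $\tr(z_1)\cdots\tr(z_s)z_0$ with $s\ge1$. Here $z_1,\dots,z_s$ are non-empty words in the $f_i$, the word $z_0$ may be empty, and each $f_i$ occurs exactly once in each product.
\end{proposition}

\begin{theorem}\label{thm:generators}
For any quiver $Q$ without oriented cycles, any dimension vector $\alpha$ and any weight $\theta$, the algebra $\A(Q,\alpha,\theta)$ is generated in degree at most $\beta$. More generally, for any balanced $G$-module $E$ and any $m\ge w(E)+\beta$ we have
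\begin{equation}\label{eq:generation}
\cov(E\chi^m)=\sum_{e=1}^{\beta}\A_e\cdot\cov(E\chi^{m-e}).
\end{equation}
\end{theorem}

\begin{proof}
Put $J':=\max\{J,1\}$ and $t:=(\dim W)^2$, so that $\beta=tJ'$. Put $k:=w(E)$. By Proposition~\ref{prop:splitting} the space $\cov(E\chi^m)$ is spanned by products $gh$, where
\[g\in\cov(\Hom(W^*,E)\chi^k),\qquad h\in\cov(W^*\chi^{m-k}).\]
Since $w(W^*)\le J'$, the same proposition splits $h$ into a covariant of type $\mathrm{End}(W^*)\chi^{J'}$ and one of type $W^*\chi^{m-k-J'}$. We can do this $t$ times, because $m-k\ge tJ'$. So $\cov(E\chi^m)$ is spanned by products $gf_1\cdots f_th'$ with
\[f_i\in\cov(\mathrm{End}(W^*)\chi^{J'}),\qquad h'\in\cov(W^*\chi^{m-k-\beta}).\]

The $f_i$ are square matrices of size $\dim W$ over $S$. The trace of a word of length $u$ in them belongs to $\A_{uJ'}$, and $1\le uJ'\le\beta$ for $1\le u\le t$. Rewriting $f_1\cdots f_t$ by Proposition~\ref{prop:razmyslov} gives \eqref{eq:generation}. The first statement is the case $E=\mc$.
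\end{proof}

\begin{corollary}\label{cor:embedding}
Let $\ell:=\mathrm{lcm}(1,\dots,\beta)$. Then $\A(Q,\alpha,\beta\ell\theta)$ is generated in degree $1$. So the relative invariants of weight $\beta\ell\theta$ give a projectively normal embedding of $\moduli(Q,\alpha,\theta)$.
\end{corollary}

\begin{proof}
In a product of generators of total degree at least $\beta\ell$, the factors of some fixed degree $e\le\beta$ contribute at least $\ell$. Since $e$ divides $\ell$, there is a subproduct of degree exactly $\ell$. Repeating this $\beta$ times, we see that a product of degree at least $2\beta\ell$ has a subproduct of degree $\beta\ell$. This gives generation in degree $1$. The algebra is normal, being the ring of invariants of a polynomial ring.
\end{proof}

\begin{remark}\label{remark:relations}
{\rm Since $G$ is linearly reductive, relative invariants on a closed $G$-stable subscheme of $\rep$ extend to $\rep$. Hence the bound $\beta$ on generators holds also for moduli spaces of representations of quivers with relations.}
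\end{remark}

\section{Equations and syzygies}\label{sec:equations}

We first isolate the argument that passes from generators of modules of covariants to relations of $\A$. It will be used again in Section~\ref{sec:deep}.

\begin{lemma}\label{lemma:relations}
Let $b\in\mn_0^{Q_0}$ and let $1\le e_0\le k_0$ be integers. Suppose that the following hold:
\begin{itemize}
\item[(i)] $\A$ is generated in degree at most $e_0$.
\item[(ii)] Condition \eqref{eq:condition} holds for $E=\chi^k$ and $E'=\chi^l$ whenever $k\ge k_0-e_0$ and $l\ge k_0$.
\item[(iii)] $\cov(E\chi^k)=\sum_{e=1}^{e_0}\A_e\cdot\cov(E\chi^{k-e})$ for all $k\ge k_0$ and all balanced $E$ with $w(E)\le b\cdot\alpha+r$.
\end{itemize}
Then the ideal of relations of $\A$ is generated in degree at most $2k_0-1$.
\end{lemma}

\begin{proof}
Let $\B$ be the quotient of $R$ by the ideal generated by the relations of degree at most $2k_0-1$. We show by induction on $m$ that the surjection $\B_m\to\A_m$ is bijective. We may assume $m\ge2k_0$ and identify $\B_i$ with $\A_i$ for $i<m$. Products in $\B$ of total degree $m$ will be denoted by $*$.

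Write $T_{k,l}:=T(F^b_1;\chi^k,\chi^l)$, and fix $k,l\ge k_0$ with $k+l=m$. By (ii) and Proposition~\ref{prop:approximation} the sequence
\begin{equation}\label{eq:presentation}
T^{-1}_{k,l}\stackrel{\partial}{\longrightarrow}T^0_{k,l}\stackrel{\pi}{\longrightarrow}\A_m\longrightarrow0
\end{equation}
is exact.

We define a linear map $\psi:T^0_{k,l}\to\B_m$ on each summand $\cov(E_i\chi^k)\otimes\cov(E'_i\chi^l)$ from Lemma~\ref{lemma:terms}. Take $f\otimes g$ in such a summand. By (iii) we can write $f=\sum_ux_uf_u$ and $g=\sum_vy_vg_v$, where $x_u,y_v\in\A$ are homogeneous of degree between $1$ and $e_0$. Then
\[\sum_ux_u*\pi(f_u\otimes g)=\sum_{u,v}x_u*y_v*\pi(f_u\otimes g_v)=\sum_vy_v*\pi(f\otimes g_v),\]
because the products $y_v\pi(f_u\otimes g_v)$ and $x_u\pi(f_u\otimes g_v)$ have degree less than $m$. The left side does not depend on the expression chosen for $g$, and the right side does not depend on the one chosen for $f$. So the common value depends only on $f$ and $g$, and it is bilinear. Call it $\psi(f\otimes g)$. By construction,
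\begin{equation}\label{eq:psi}
\psi(xz)=x*\pi(z)\qquad\mbox{for }x\in\A_e,\ z\in T^0_{k-e,l},\ 1\le e\le e_0,
\end{equation}
where $x$ multiplies the first tensor factor.

By (iii) and Lemma~\ref{lemma:terms}, the space $T^{-1}_{k,l}$ is spanned by elements $xz$ with $x\in\A_e$, $z\in T^{-1}_{k-e,l}$ and $1\le e\le e_0$. For these we have $\psi(\partial(xz))=x*\pi(\partial z)=0$. So by \eqref{eq:presentation} there is a map $\bar\psi:\A_m\to\B_m$ with $\psi=\bar\psi\circ\pi$.

By (i) the space $\B_m$ is spanned by products $x*y$ with $x\in\A_e$, $y\in\A_{m-e}$ and $1\le e\le e_0$. By (ii) and Proposition~\ref{prop:approximation} we have $y=\pi(z)$ for some $z\in T^0_{k-e,l}$. Now \eqref{eq:psi} gives $\bar\psi(xy)=\psi(xz)=x*y$. Thus $\bar\psi$ is a left inverse of $\B_m\to\A_m$.
\end{proof}

\begin{theorem}\label{thm:relations}
For any quiver $Q$ without oriented cycles, any dimension vector $\alpha$ and any weight $\theta$, the ideal of relations of $\A(Q,\alpha,\theta)$ is generated in degree at most $2(\beta+J+r)-1$.
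\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:relations} with $b=\sigma$, $e_0=\beta$ and $k_0=\beta+J+r$. Conditions (i) and (iii) hold by Theorem~\ref{thm:generators}, since $\sigma\cdot\alpha=J$. Condition (ii) follows from \eqref{eq:sigma}, because $\min\{k\,\theta\cdot\gamma,\,-l\,\theta\cdot\gamma\}\le0$ for $k,l\ge0$.
\end{proof}

\begin{remark}\label{remark:thin}
{\rm For $\alpha=(1,\dots,1)$ we have $J=0$ and $\beta=r=1$. So Theorems~\ref{thm:generators} and \ref{thm:relations} give the normality of quiver polytopes and the cubic bound of Theorem 9.3 in \cite{domokos-joo}. Neither of these was used above. The value $3$ is attained by the Birkhoff polytope of $3\times3$ matrices.}
\end{remark}

\begin{theorem}\label{thm:syzygies}
For each $p$ the degrees of the $p$th syzygies of $\A(Q,\alpha,\theta)$ are bounded by a number depending only on $p$ and $n$.
\end{theorem}

\begin{proof}
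Write $\tor_p(M):=\tor_p^{\A}(M,\mc)$, and let $t_p(M)$ be the supremum of the degrees occurring in it. For balanced $E$ consider the graded $\A$-module $M(E):=\bigoplus_{k\ge0}\cov(E\chi^k)$. We prove by induction on $p$ that $t_p(M(E))$ is bounded in terms of $p$, $n$ and $w(E)$, and that $t_{p+1}(\mc)$ is bounded in terms of $p$ and $n$. For $p=0$ this is Theorem~\ref{thm:generators}.

Let $p\ge1$. Put $M:=M(E)$, $w_p:=J+pr$ and $k:=w(E)+w_p+\beta$. For $i\ge0$ set
\[T_i:=\bigoplus_{l\ge0}T(F^\sigma_p;E\chi^i,\chi^l).\]
We regard it as a complex of graded $\A$-modules, with $\A$ acting through $S'$ and the $l$th summand having degree $i+l$. Then $\pi$ maps $T_i$ to $M_{\ge i}$. By Lemma~\ref{lemma:terms}, each term of $T_i$ is a direct sum of modules
\begin{equation}\label{eq:modules}
\cov(E\otimes E_1\chi^i)\otimes M(E_2)(-i)\qquad\mbox{with }w(E_1),w(E_2)\le w_p,
\end{equation}
where the pairs $(E_1,E_2)$ do not depend on $i$. Below, ``$m$ is large'' means that $m$ exceeds a number depending only on $p$, $n$ and $w(E)$.

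By \eqref{eq:sigma}, \eqref{eq:nonpositive} and Proposition~\ref{prop:approximation}, the cone of $T_k\to M_{\ge k}$ has cohomology only in degrees at most $-p-1$. So the $p$th hyper-Tor of $T_k$ maps onto $\tor_p(M_{\ge k})$. By \eqref{eq:modules} and the induction hypothesis, $\tor_{p-j}(T_k^{-j})_m=0$ for all $j\ge1$ when $m$ is large. Hence
\[\tor_p(T^0_k)_m\to\tor_p(M_{\ge k})_m\]
is surjective for large $m$.

By Theorem~\ref{thm:generators} and the choice of $k$, multiplication in the first factor of \eqref{eq:modules} gives a surjection $\bigoplus_{e=1}^\beta\A_e\otimes T^0_{k-e}\to T^0_k$. It is the identity on the factors $M(E_2)$, so it splits as a map of $\A$-modules. Therefore, for large $m$, the space $\tor_p(M_{\ge k})_m$ is spanned by the images of the maps
\begin{equation}\label{eq:multiplication}
\tor_p(M_{\ge k-e})_{m-e}\to\tor_p(M_{\ge k})_m
\end{equation}
induced by multiplication by elements $x\in\A_e$ with $1\le e\le\beta$.

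The module $M_{\ge k-e}/M_{\ge k}$ has finite length and lives in degrees less than $k$. Since $t_p(\mc)$ is bounded by induction, $\tor_p(M_{\ge k})_{m-e}$ maps onto the source of \eqref{eq:multiplication} for large $m$. But multiplication by $x$ on $M_{\ge k}$ induces zero on $\tor_p$. So the maps \eqref{eq:multiplication} vanish, and $t_p(M_{\ge k})$ is bounded.

The modules $M/M_{\ge k}$ and $M_{\ge1}/M_{\ge k}$ also have finite length and live in degrees less than $k$. Hence $t_p(M)$ and $t_p(M_{\ge1})$ are bounded. Taking $E=\mc$ we get the bound for $t_{p+1}(\mc)=t_p(\A_{\ge1})$, which completes the induction.

Finally, consider the change of rings spectral sequence
\[E^2_{i,j}=\tor_i^{\A}(\mc,\mc)\otimes\tor_j^R(\A,\mc)\ \Longrightarrow\ \tor^R_{i+j}(\mc,\mc).\]
We have $E^2_{0,p}=\tor_p^R(\A,\mc)$. The differentials arriving at the position $(0,p)$ come from the positions $(i,p-i+1)$ with $i\ge2$. The part that survives has degree at most $p\beta$, since the variables of $R$ have degree at most $\beta$. The theorem follows by another induction on $p$.
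\end{proof}

\section{Weights far from the walls}\label{sec:deep}

So far the term $d(\gamma)$ in \eqref{eq:condition} was compensated by allowing poles. When $\theta$ is not close to the hyperplanes $\theta\cdot\gamma=0$, the weight itself compensates it.

\begin{definition}\label{def:deep}
{\rm The weight $\theta$ is {\it deep} for $\alpha$ if every $0\le\gamma\le\alpha$ satisfies
\[|\theta\cdot\gamma|\ge d(\gamma)+r\qquad\mbox{or}\qquad\theta\cdot\gamma=d(\gamma)=0.\]}
\end{definition}

This notion does not involve the arrows of $Q$. For $\alpha=(1,\dots,1)$ every weight is deep. If the entries of $\alpha$ have no common divisor, then no $\gamma\ne0,\alpha$ with $0\le\gamma\le\alpha$ is proportional to $\alpha$. In that case the weights that are not deep lie on finitely many affine hyperplanes of the space $\theta\cdot\alpha=0$.

\begin{theorem}\label{thm:cubic}
Let $Q$ be a quiver without oriented cycles, $\alpha$ any dimension vector, and $\theta$ a weight that is deep for $\alpha$. Then $\A(Q,\alpha,\theta)$ is generated in degree $1$, and its ideal of relations is generated in degree at most $3$.
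\end{theorem}

\begin{proof}
We apply Lemma~\ref{lemma:relations} with $b=0$, $e_0=1$ and $k_0=2$. Every $\gamma$ satisfies $\theta\cdot\gamma\ge d(\gamma)$ or $\theta\cdot\gamma\le-d(\gamma)-r$. Hence for $k,l\ge1$ and any $E$ with $w(E)\le r$ we have
\[d(\gamma)+\min\{\mx_\gamma(E\chi^k),\,-\mi_\gamma(\chi^l)\}\le d(\gamma)+\min\{r+k\,\theta\cdot\gamma,\ -l\,\theta\cdot\gamma\}\le0.\]
For $E=\mc$ this is condition (ii). For balanced $E$ and $l=1$, Proposition~\ref{prop:approximation} with $s=0$ and the last statement of Lemma~\ref{lemma:terms} give
\[\cov(E\chi^{k+1})=\A_1\cdot\cov(E\chi^k)\qquad(k\ge1).\]
This is condition (iii), and its case $E=\mc$ is condition (i).
\end{proof}

\begin{corollary}\label{cor:fine}
Suppose that $\theta\cdot\gamma\ne0$ for all $0\le\gamma\le\alpha$ other than $0$ and $\alpha$. Then for every integer
\[k\ge r+\sum_{v\in Q_0}\lfloor\alpha(v)^2/4\rfloor\]
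the relative invariants of weight $k\theta$ embed $\moduli(Q,\alpha,\theta)$ as a projectively normal variety whose ideal is generated by quadrics and cubics.
\end{corollary}

\begin{proof}
We have $|k\theta\cdot\gamma|\ge k$ for $\gamma\neq0,\alpha$, and $d(\gamma)\le\sum_v\lfloor\alpha(v)^2/4\rfloor$. So $k\theta$ is deep.
\end{proof}

\section{The dependence on the dimension vector}\label{sec:dependence}

Some dependence on $\alpha$ in Theorem~\ref{thm:generators} is necessary, and so is some hypothesis on $\theta$ in Theorem~\ref{thm:cubic}. Take the quiver with two vertices and at least $r^2$ parallel arrows, with $\alpha=(r,r)$ and $\theta=(-1,1)$. By a result of Makam recorded in Section 1.1 of \cite{derksen-makam}, the algebra $\A$ needs a generator of polynomial degree at least $r^2$, that is, of degree at least $r$ in our grading.

It remains open whether the generators and relations can be bounded in terms of $r$ alone. For $r=2$ the quiver just considered needs only generators of degree at most $2$ (see again \cite{derksen-makam}). The following example shows that larger quivers need more.

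\begin{example}\label{example:counting}
{\rm Take $10$ sources and $10$ sinks with six half-arrows at each vertex. Join the $60$ half-arrows at the sources to the $60$ half-arrows at the sinks by a uniformly random bijection. Call a set of arrows a {\it $2$-factor} if it meets each vertex exactly twice. The expected number of $2$-factors is $\binom62^{20}/\binom{60}{20}$. Let $Q$ be an outcome with at most this many. Let $\alpha$ be $2$ at every vertex, and let $\theta$ be $-1$ at the sources and $1$ at the sinks.

The spaces of $SL_2$-invariants in the second, fourth and sixth tensor powers of $\mc^2$ have dimension $1$, $2$ and $5$. So the part of $\A_3$ that is linear in every arrow has dimension $5^{20}$. Its intersection with $\A_1\A_2$ is a sum of subspaces indexed by the $2$-factors, each of dimension at most $2^{20}$. Thus the intersection has dimension at most
\[\frac{15^{20}\,2^{20}}{\binom{60}{20}}=5^{20}\cdot\frac{6^{20}}{\binom{60}{20}}<5^{20},\]
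since $6^{20}<3.7\cdot10^{15}$ and $\binom{60}{20}>4.1\cdot10^{15}$. Therefore $\A(Q,\alpha,\theta)$ needs a generator of degree $3$.}
\end{example}

\end{document}
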